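\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\title[Noetherian quasi-Hopf algebras]{Antipodes and finite generation of noetherian quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a quasi-Hopf algebra which is noetherian on one side has a bijective antipode, and that it is finitely generated if it contains no free algebra on two generators. For Hopf algebras, these are recent theorems of Sciandra and of Huang, Tang, Wang and Zhang. The latter asked whether their theorem holds for quasi-Hopf algebras and other generalizations of Hopf algebras.

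Our first proof rests on a general fact about ring epimorphisms from a noetherian ring to itself. The second does not use coassociativity in any form. It also applies to weak Hopf algebras, to Hopf superalgebras and to braided Hopf algebras with a locally finite action.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

Among the basic problems on noetherian Hopf algebras over a field are Skryabin's conjecture that the antipode is bijective \cite{SKRYABIN} and the question of Wu and Zhang whether such an algebra is \emph{affine}, that is, finitely generated \cite[Question~5.1]{WZ}. The conjecture was recently proved by Sciandra \cite[Theorem~6.1]{SCIANDRA}. The commutative case of the question is a theorem of Molnar \cite{MOLNAR}. Using Sciandra's result, Huang, Tang, Wang and Zhang showed that a noetherian Hopf algebra is affine if it contains no \emph{free pair}, that is, no two elements which freely generate a free algebra \cite[Theorem~0.2]{HTWZ}. This includes all PI algebras and all algebras of finite Gelfand--Kirillov dimension.

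In \cite[Question~4.5]{HTWZ}, the same authors ask whether their theorem has a version for quasi-Hopf algebras, weak Hopf algebras, Hopf algebras in braided categories, Hopf superalgebras and Hopf algebroids. Connected braided Hopf algebras were treated by Jia and Zhang \cite{JZ}. For quasi-Hopf algebras there are two obstacles. The first is that the comultiplication is not coassociative, so one cannot place an element in a finite dimensional subcoalgebra, as is done at both ends of the proof in \cite{HTWZ}. The second is the antipode. Its bijectivity is an axiom in \cite{DRINFELD}, and as far as we know this axiom had only been shown to be redundant in the finite dimensional case \cite{BC} and in the quasitriangular case \cite{BN_QT}.

We prove that every left or right noetherian quasi-Hopf algebra has a bijective antipode (Theorem~\ref{thm:antipode}) and that it is affine if it contains no free pair (Theorem~\ref{thm:quasi_affine}). The second statement is a special case of a theorem about noetherian algebras whose modules have a suitable tensor product, which need not be associative (Theorem~\ref{thm:galois_affine}). From \cite{HTWZ} we take the strategy of first finding a subalgebra over which all elements have denominators and then using the comultiplication to remove these denominators. We also use their ring theoretic lemma which produces such a subalgebra in the absence of free pairs. We are not able to dispense with this hypothesis, so the question of Wu and Zhang itself remains open.

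In \S \ref{section:background}, we collect what we need about quasi-Hopf algebras and about denominators. In \S \ref{section:antipode}, we study epimorphic endomorphisms of noetherian rings and deduce the result on antipodes. The argument does not rely on Sciandra's theorem. In \S \ref{section:finite_generation}, we prove the general finite generation theorem and go through the classes listed in \cite[Question~4.5]{HTWZ}. The answer is positive for quasi-Hopf algebras and Hopf superalgebras. Given a bijective antipode, it is also positive for weak Hopf algebras, for Hopf algebroids over a separable base, and for Yetter--Drinfeld Hopf algebras with a locally finite action. It is negative for general Hopf algebroids.

\section{Background}\label{section:background}

\subsection{Quasi-Hopf algebras}\label{section:quasi_hopf}

We work over an arbitrary field $k$, and unadorned tensor products are taken over $k$. For $t \in V \otimes W$, the space of \emph{first legs} of $t$ is the smallest subspace $V_0 \subseteq V$ with $t \in V_0 \otimes W$. It consists of the elements $(\id \otimes \mu)(t)$ with $\mu \in W^{\ast}$. Second legs are defined in the same way.

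We write $\Delta(h)=h_1 \otimes h_2$, $(\Delta \otimes \id)\Delta(h)=h_{11} \otimes h_{12} \otimes h_2$ and so on, with summation understood.

\begin{dfn}\label{dfn:quasi_hopf}
A \emph{quasi-Hopf algebra} is an algebra $H$ with algebra homomorphisms $\Delta \colon H \rightarrow H \otimes H$ and $\eps \colon H \rightarrow k$, an algebra anti-endomorphism $S$, elements $\alpha, \beta \in H$, and a unit $\Phi=X^1 \otimes X^2 \otimes X^3$ of $H^{\otimes 3}$ with inverse $x^1 \otimes x^2 \otimes x^3$. One requires that $\eps$ is a counit for $\Delta$, that applying $\eps$ to any one factor of $\Phi$ gives $1 \otimes 1$, and that the identities
\begin{gather}
(\id \otimes \Delta)\Delta(h) \, \Phi = \Phi \, (\Delta \otimes \id)\Delta(h), \label{eqn:coassoc}\\
(\id \otimes \id \otimes \Delta)(\Phi) \, (\Delta \otimes \id \otimes \id)(\Phi) = (1 \otimes \Phi) \, (\id \otimes \Delta \otimes \id)(\Phi) \, (\Phi \otimes 1), \label{eqn:pentagon}\\
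S(h_1) \alpha h_2 = \eps(h) \alpha, \qquad h_1 \beta S(h_2)=\eps(h) \beta, \label{eqn:antipode}\\
X^1 \beta S(X^2) \alpha X^3 = 1 = S(x^1) \alpha x^2 \beta S(x^3) \label{eqn:zigzag}
\end{gather}
hold for all $h \in H$. A \emph{quasi-Hopf subalgebra} is a subalgebra $K$ such that $\Delta(K) \subseteq K \otimes K$, $S(K) \subseteq K$, $\alpha,\beta \in K$ and $\Phi^{\pm 1} \in K^{\otimes 3}$.
\end{dfn}

As in \cite{BC}, the antipode $S$ is not assumed to be bijective. After rescaling, we may assume that $\eps(\alpha)=\eps(\beta)=1$. Recall that $H^{\op,\cop}$ is a quasi-Hopf algebra with antipode $S$. If $S$ is bijective, then $H^{\cop}$ is a quasi-Hopf algebra with antipode $S^{-1}$. We set
\[
p = x^1 \otimes x^2 \beta S(x^3) \qquad \text{and} \qquad \omega = S(x^1) \alpha x^2 \otimes x^3 ,
\]
and we note that $(\id \otimes \eps)(\omega)=\alpha$. The next lemma goes back to \cite[\S 1]{DRINFELD}. We include the computation to make it clear that $S^{-1}$ does not occur in it.

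\begin{lemma}\label{lemma:galois}
Let $H$ be a quasi-Hopf algebra.
\begin{enumerate}
\item[(i)] The map $H \otimes H \rightarrow H \otimes H$ sending $a \otimes b$ to $\Delta(a) \, p \, (1 \otimes b)$ is bijective.
\item[(ii)] We have $(1 \otimes a)\, \omega = \bigl(S(a_1) \otimes 1\bigr)\, \omega\, \Delta(a_2)$ for all $a \in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both (ii) and the identity
\begin{equation}\label{eqn:p}
\Delta(a_1) \, p \, \bigl(1 \otimes S(a_2)\bigr) = p \, (a \otimes 1)
\end{equation}
follow by applying first \eqref{eqn:coassoc} and then \eqref{eqn:antipode}. Write $\gamma$ for the map in (i) and let
\[
\psi(a \otimes b)=X^1 a_1 \otimes S(X^2 a_2) \alpha X^3 b .
\]
The same two axioms give $\psi\bigl(\Delta(a)t\bigr)=(a \otimes 1)\psi(t)$ for $t \in H \otimes H$. Together with \eqref{eqn:p}, this shows that
\[
\psi \gamma(a \otimes b)=(a \otimes 1)\, \psi(p)\, (1 \otimes b) \qquad \text{and} \qquad \gamma \psi(a \otimes b)=\gamma\psi(1 \otimes 1) \, (a \otimes b).
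\]

The element $\psi(p)$ is the image of
\[
(\Phi \otimes 1)(\Delta \otimes \id \otimes \id)(\Phi^{-1})=(\id \otimes \Delta \otimes \id)(\Phi^{-1}) \, (1 \otimes \Phi^{-1}) \, (\id \otimes \id \otimes \Delta)(\Phi)
\]
under $a \otimes b \otimes c \otimes d \mapsto a \otimes S(b) \alpha c \beta S(d)$, and $\gamma\psi(1 \otimes 1)$ is the image of
\[
(\Delta \otimes \id \otimes \id)(\Phi)(\Phi^{-1} \otimes 1)=(\id \otimes \id \otimes \Delta)(\Phi^{-1}) \, (1 \otimes \Phi) \, (\id \otimes \Delta \otimes \id)(\Phi)
\]
under $a \otimes b \otimes c \otimes d \mapsto a \otimes b \beta S(c) \alpha d$. The two displayed equalities are instances of \eqref{eqn:pentagon}. By \eqref{eqn:antipode}, the outer factors on the right hand sides do not affect these images. Thus both are equal to $1 \otimes 1$ by \eqref{eqn:zigzag}.
\end{proof}

The antipode reverses the comultiplication only up to a twist. The precise statement is as follows.

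\begin{thm}\label{thm:twist}
Let $H$ be a quasi-Hopf algebra. The algebra $H$ carries a second quasi-Hopf structure $(\Delta^{\prime},\eps,S,\alpha^{\prime},\beta^{\prime},\Phi^{\prime})$, with the same counit and the same antipode, such that
\[
\Delta^{\prime}\bigl(S(h)\bigr)=S(h_2) \otimes S(h_1), \qquad \Phi^{\prime}=S(X^3) \otimes S(X^2) \otimes S(X^1),
\]
$\alpha^{\prime}=S(\beta)$ and $\beta^{\prime}=S(\alpha)$.
\end{thm}

\begin{proof}
This is the twist of $H$ by the element $f$ of \cite[Proposition~1.2]{DRINFELD}. The formulas for $\alpha^{\prime}$ and $\beta^{\prime}$ are found in \cite{BN}. Neither the construction of $f$ nor these computations involve $S^{-1}$; see also \cite{BC} and \cite[Chapter~3]{BCPV}.
\end{proof}

By an \emph{epimorphism} we always mean an epimorphism in the category of algebras. If an inclusion $K \subseteq R$ is an epimorphism, then $E \otimes_K R \rightarrow E$ is bijective for every right $R$-module $E$, and every $K$-linear map between $R$-modules is $R$-linear \cite[Proposition~XI.1.2]{STENSTROM}. The second part of the following corollary is well known for Hopf algebras.

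\begin{cor}\label{cor:powers}
Let $H$ be a quasi-Hopf algebra and let $n \geq 1$. There is a quasi-Hopf structure on the algebra $H$, with the same counit and antipode, for which $S^n(H)$ is a quasi-Hopf subalgebra. The inclusion $S^n(H) \subseteq H$ is an epimorphism.
\end{cor}

\begin{proof}
If $K$ is a quasi-Hopf subalgebra, then $S(K)$ is a quasi-Hopf subalgebra for the structure of Theorem~\ref{thm:twist}. This gives the first claim by induction.

It suffices to prove the second claim for $n=1$, and we may assume that $S(H)$ is a quasi-Hopf subalgebra. Let $g$ and $g^{\prime}$ be homomorphisms from $H$ to some algebra which agree on $S(H)$. By \eqref{eqn:coassoc} we have
\[
g\bigl(X^1 h_{11} \beta S(h_{12}) S(X^2)\bigr) \, g^{\prime}(\alpha X^3 h_2)=g\bigl(h_1 X^1 \beta S(X^2) S(h_{21})\bigr) \, g^{\prime}(\alpha h_{22} X^3) .
\]
Since $\alpha$, $\beta$ and the $X^i$ lie in $S(H)$, it follows from \eqref{eqn:antipode} and \eqref{eqn:zigzag} that the left hand side is $g^{\prime}(h)$ and that the right hand side is $g(h)$.
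\end{proof}

\subsection{Subalgebras with denominators}\label{section:denominators}

For a left noetherian algebra $R$, we write $N$ for the prime radical and $Q$ for the classical left quotient ring of $R/N$. The ideal $N$ is nilpotent and the ring $Q$ is semisimple. We refer to \cite[Chapters~2 and~3]{MR} for these and other standard facts about Goldie's theorem. The following definition is a variant of the notion of a pseudo-birational subalgebra in \cite[Definition~1.3]{HTWZ}.

\begin{dfn}\label{dfn:denominators}
A subalgebra $B$ of a left noetherian algebra $R$ \emph{has denominators} if for every finite subset $F \subseteq R$, there is an element $a \in B$ which is regular in $R/N$ and satisfies $aF \subseteq B$.
\end{dfn}

For $i \geq 0$, let
\[
E_i = Q \otimes_{R/N} N^i/N^{i+1}.
\]
This is a $Q$-$R$-bimodule of finite length over $Q$. Suppose that a subalgebra $\overline{B} \subseteq R/N$ is a left order in $Q$. Then $Q \otimes_{\overline{B}} -$ is an Ore localization, hence exact, and $Q \otimes_{\overline{B}} R/N \cong Q$. Thus this functor agrees with $Q \otimes_{R/N} -$ on $R/N$-modules. The next lemma isolates the argument of \cite[Lemma~1.5(3)]{HTWZ}.

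\begin{lemma}\label{lemma:lifting}
Let $B$ be a subalgebra of a left noetherian algebra $R$ whose image $\overline{B}$ in $R/N$ is a left order in $Q$. If $B \cap N^i$ generates the left $Q$-module $E_i$ for every $i \geq 1$, then $B$ has denominators.
\end{lemma}

\begin{proof}
The assumptions say that the $\overline{B}$-module $N^i/\bigl((B \cap N^i)+N^{i+1}\bigr)$ is torsion for all $i \geq 0$. Hence for every finite subset $F \subseteq B+N^i$, there is an element $a \in B$ which is regular in $R/N$ and satisfies $aF \subseteq B+N^{i+1}$. Since $N$ is nilpotent, a product of finitely many such elements is the required denominator.
\end{proof}

The absence of free pairs will only be used through the following result.

\begin{thm}[Huang--Tang--Wang--Zhang]\label{thm:htwz}
Let $R$ be a left noetherian algebra such that $R/N$ contains no free pair. If the kernel of the multiplication $R \otimes R \rightarrow R$ is a finitely generated bimodule, then $R$ has an affine subalgebra with denominators.
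\end{thm}

\begin{proof}
The kernel is generated by finitely many elements of the form $r \otimes 1-1 \otimes r$. The images of these elements $r$ generate a subalgebra of $R/N$ whose inclusion is an epimorphism. By \cite[Lemma~2.5]{HTWZ}, an affine epimorphic subalgebra of a semiprime left Goldie algebra without free pairs is contained in an affine subalgebra which has the same classical left quotient ring as the whole algebra. We thus obtain an affine left order $\overline{B} \subseteq R/N$ in $Q$.

Let $B$ be generated by lifts of finitely many generators of $\overline{B}$ and by generators $z_1, \ldots, z_m$ of the left ideal $N$. The products of length $i$ in the $z_j$ generate the left ideal $N^i$, so Lemma~\ref{lemma:lifting} applies.
\end{proof}

\section{Bijectivity of the antipode}\label{section:antipode}

\subsection{Epimorphic endomorphisms of noetherian rings}\label{section:endomorphisms}

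An injective endomorphism of a noetherian algebra can be an epimorphism without being surjective. An example is the shift $z \mapsto z+1$ on the localization of $k[z]$ at $z, z+1, z+2, \ldots$ in characteristic zero. We show that the image of such an endomorphism always has denominators. The proof of the first lemma is a count of Goldie ranks of the kind familiar from \cite{JS}.

\begin{lemma}\label{lemma:order}
Let $R$ be left noetherian and let $\sigma \colon R \rightarrow R$ be an injective epimorphism with image $K$. Then $K \cap N=\sigma(N)$, and $\overline{K}=K/\sigma(N)$ is a left order in $Q$. In particular, $\sigma$ induces an automorphism of $Q$.
\end{lemma}

\begin{proof}
Write $Q=\prod_{\lambda=1}^s \End_{D_\lambda}(U_\lambda)$, where $U_\lambda$ is a finite dimensional right vector space over a division ring $D_\lambda$. Then $R$ has $s$ minimal primes, and $Q$ has length $\ell=\sum_\lambda \dim_{D_\lambda} U_\lambda$. Choose a composition series of each $U_\lambda$ as a $K$-$D_\lambda$-bimodule.

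Let $U$ be one of the factors. Its annihilator $P_U$ in $K$ is prime. The torsion submodule of $U$ over $K/P_U$ is a sub-bimodule. It is proper, since otherwise one regular element of $K/P_U$ would annihilate a $D_\lambda$-basis of $U$, and hence all of $U$. So it is zero, and the regular elements of $K/P_U$ act on $U$ injectively and therefore bijectively. We get a unital homomorphism from the quotient ring of $K/P_U$ to $\End_{D_\lambda}(U)$. In particular, the length of this quotient ring is at most $\dim_{D_\lambda} U$.

A suitable product of the ideals $P_U$ annihilates all the $U_\lambda$, so it lies in $N$ and is nilpotent. Thus every minimal prime of $K$ is of the form $P_U$. Since $K \cong R$, there are $s$ such primes, and the lengths of the corresponding quotient rings add up to $\ell$. If we pick one factor $U$ for each minimal prime, then the dimensions of these factors add up to at least $\ell$, so there are no other factors. It follows that each $U_\lambda$ is a simple bimodule and that their annihilators are precisely the minimal primes of $K$. Hence $K \cap N$ is the prime radical $\sigma(N)$ of $K$.

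A regular element of $\overline{K}$ is regular modulo each minimal prime, so it acts bijectively on each $U_\lambda$. The quotient ring $Q^{\prime}$ of $\overline{K}$ therefore embeds in $Q$. The inclusion $Q^{\prime} \subseteq Q$ is an epimorphism since $K \rightarrow R \rightarrow Q$ is one, so $(Q/Q^{\prime}) \otimes_{Q^{\prime}} Q=0$. As $Q^{\prime}$ is semisimple, it is a direct summand of the left $Q^{\prime}$-module $Q$. Thus $Q^{\prime}=Q$.
\end{proof}

\begin{prop}\label{prop:endomorphism}
Let $R$ be left noetherian and let $\sigma \colon R \rightarrow R$ be an injective epimorphism. Then the subalgebra $K=\sigma(R)$ has denominators.
\end{prop}

\begin{proof}
We also write $\sigma$ for the automorphism of $Q$ given by Lemma~\ref{lemma:order}. The formula $q \otimes z \mapsto \sigma(q) \otimes \sigma(z)$ defines additive maps $\sigma_i \colon E_i \rightarrow E_i$ such that
\[
\sigma_i(q e r)=\sigma(q) \, \sigma_i(e) \, \sigma(r)
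\]
for $q \in Q$, $e \in E_i$ and $r \in R$. The image of $\sigma_i$ is the $Q$-submodule generated by $L^i$, where $L=\sigma(N)$. By Lemma~\ref{lemma:lifting}, it suffices to show that each $\sigma_i$ is bijective. This is true for $i=0$. Let $i \geq 1$ and assume that it is true for all $j<i$.

We first show that $\sigma_i(E_i)$ generates $E_i$ as a right $R$-module. For a left $K$-module $M$, choose a finite filtration whose factors $M_j$ are annihilated by $L$, and let
\[
\rho(M)=\sum\nolimits_j \len_Q \bigl(Q \otimes_{\overline{K}} M_j\bigr) \in \mathbb{N} \cup \{\infty\}
\]
be the reduced rank. By Schreier's refinement theorem and the exactness of $Q \otimes_{\overline{K}} -$, it does not depend on the filtration and is additive in short exact sequences.

For $j<i$, the bijectivity of $\sigma_j$ means that the natural homomorphism
\[
Q \otimes_{\overline{K}} L^j/L^{j+1} \rightarrow E_j
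\]
of $Q$-$K$-bimodules is bijective, where $L^0=K$. Since $K \subseteq R$ is an epimorphism, it follows that
\[
Q \otimes_{\overline{K}} (L^j/L^{j+1}) \otimes_K R \cong E_j \otimes_K R \cong E_j .
\]
The left $K$-module $L^jR/L^{j+1}R$ is a quotient of $(L^j/L^{j+1}) \otimes_K R$. We conclude that
\[
\rho(R/L^iR) \leq \sum\nolimits_{j<i} \len_Q(E_j)=\rho(R/N^i)<\infty .
\]
Since $L^iR \subseteq N^i$, this forces $\rho(N^i/L^iR)=0$. Thus $L^iR$ generates the $Q$-module $E_i$, which is to say that $E_i=\sigma_i(E_i)R$. Every power of $\sigma$ satisfies the assumptions of the proposition and the inductive hypothesis, so we have in fact shown that
\begin{equation}\label{eqn:generates}
E_i=\sigma_i^n(E_i)R \qquad \text{for all } n \geq 1.
\end{equation}

The map $\sigma_i$ is semilinear with respect to an automorphism of $Q$, and $E_i$ has finite length. By Fitting's lemma, we have
\[
E_i=\ker(\sigma_i^n) \oplus \im(\sigma_i^n)
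\]
for large $n$. The first summand is a right $R$-submodule, and the second is a right $\sigma^n(R)$-submodule. The projection onto the second summand is therefore a $\sigma^n(R)$-linear endomorphism of $E_i$. Since $\sigma^n$ is an epimorphism, this projection is $R$-linear. Thus $\im(\sigma_i^n)$ is a right $R$-submodule, and it is equal to $E_i$ by \eqref{eqn:generates}. It follows that $\sigma_i$ is bijective.
\end{proof}

\subsection{The antipode of a noetherian quasi-Hopf algebra}\label{section:proof_antipode}

This section is devoted to the proof of our first main result.

\begin{thm}\label{thm:antipode}
The antipode of a left or right noetherian quasi-Hopf algebra is bijective. In particular, such an algebra is noetherian on both sides.
\end{thm}

Before proving it, we deduce the analogue of the theorem of Liu and Zhang \cite{LZ} on artinian Hopf algebras.

\begin{cor}\label{cor:artinian}
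A left or right artinian quasi-Hopf algebra $H$ is finite dimensional.
\end{cor}

\begin{proof}
By the Hopkins--Levitzki theorem and Theorem~\ref{thm:antipode}, the antipode is bijective, so $H$ is artinian on both sides. Let $e \in H$ be an idempotent lifting the sum of the identity elements of the finite dimensional simple factors of $H/N$. Then $\eps(e)=1$.

Each composition factor of the bimodule $H$ is a bimodule over two simple factors of $H/N$, of finite length on each side. It is finite dimensional if either of these two algebras is, and then both are. It follows that $eH(1-e)=0=(1-e)He$, that $eH$ is finite dimensional, and that $(1-e)H$ has no non-zero finite dimensional modules.

Let $C$ be the space of first legs of $\Delta(e)$. By Lemma~\ref{lemma:galois}(i), the element $\Delta(e)(h \otimes 1)$ lies in $\Delta(eH)\,p\,(1 \otimes H)$ for every $h \in H$. Hence the right ideal $CH$ is finite dimensional, and so $C \subseteq eH$. Applying $\id \otimes \eps$ to Lemma~\ref{lemma:galois}(ii) with $a=e$, we find that $\alpha \in S(C)H \subseteq S(eH)$. Now $S(eH)$ is an ideal, and $\alpha$ generates the unit ideal by \eqref{eqn:zigzag}. Thus $eH=H$.
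\end{proof}

The following lemma plays the role of \cite[Lemma~3.1(2)]{HTWZ}.

\begin{lemma}\label{lemma:surjective}
Let $H$ be a left noetherian quasi-Hopf algebra with injective antipode. If $K=S^2(H)$ has denominators, then $S(H)=H$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:powers}, we may assume that $K$ is a quasi-Hopf subalgebra. Then $p$ and $\omega$ lie in $K \otimes K$. Let $\alpha_0 \in S(H)$ be the unique element with $S(\alpha_0)=\alpha$. We claim that $\alpha_0 h \in S(H)$ for all $h \in H$.

By Lemma~\ref{lemma:galois}(i), we can write $h \otimes 1=\sum_j \Delta(c_j)\, p\, (1 \otimes d_j)$. Choose $a \in K$, regular in $H/N$, such that $a c_j \in K$ for all $j$. Then
\[
\Delta(a)(h \otimes 1)=\sum\nolimits_j \Delta(a c_j) \, p \, (1 \otimes d_j) \in K \otimes H .
\]
The space $C$ of first legs of $\Delta(a)$ therefore satisfies $Ch \subseteq K$.

Since $\Delta(a) \in C \otimes K$, Lemma~\ref{lemma:galois}(ii) shows that $(1 \otimes a)\omega \in S(C)K \otimes H$. Left multiplication by $a$ is injective on $H/N$, so
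\[
\omega \in S(C)K \otimes H+H \otimes N .
\]
We apply $\id \otimes \eps$. As $\eps(N)=0$, we obtain $\alpha \in S(C)K=S\bigl(S(H)C\bigr)$. Thus $\alpha_0 \in S(H)C$, and
\[
\alpha_0 h \in S(H)Ch \subseteq S(H)K \subseteq S(H) .
\]
This proves the claim.

By \eqref{eqn:zigzag}, the element $\alpha$ generates the unit ideal of $K$. Since $S$ restricts to an anti-isomorphism $S(H) \rightarrow K$, there are elements $u_i, v_i \in S(H)$ with $\sum_i u_i \alpha_0 v_i=1$. It follows that $h=\sum_i u_i \alpha_0 (v_i h)$ lies in $S(H)$ for every $h \in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antipode}]
Replacing $H$ by $H^{\op,\cop}$ if necessary, we may assume that $H$ is left noetherian. If $S$ is injective, then $S^2$ is an injective epimorphism by Corollary~\ref{cor:powers}. In this case, the theorem follows from Proposition~\ref{prop:endomorphism} and Lemma~\ref{lemma:surjective}.

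In general, the ideals $\ker(S^n)$ form an ascending chain, so there is an even number $n \geq 2$ with $\ker(S^n)=\ker(S^{2n})$. Then $S$ is injective on $K=S^n(H)$. The algebra $K$ is a quotient of $H$, hence left noetherian, and by Corollary~\ref{cor:powers} it is a quasi-Hopf algebra with antipode $S|_K$. By the case already treated, $S|_K$ is bijective. The composite
\[
H \xrightarrow{\;S^n\;} K \xrightarrow{\;(S|_K)^{-n}\;} K \subseteq H
\]
is therefore an algebra endomorphism of $H$ which is the identity on $K$. Since $K \subseteq H$ is an epimorphism, it is the identity on $H$. Thus $H=K$.
\end{proof}

\section{Finite generation}\label{section:finite_generation}

\subsection{Algebras with a Galois product}\label{section:galois_products}

Let $R$ be an algebra and let $T$ be an $R$-$(R \otimes R)$-bimodule. (The field $k$ always acts centrally on bimodules.) The formula
\[
M \boxtimes M^{\prime}=T \otimes_{R \otimes R} (M \otimes M^{\prime})
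\]
defines a product of left $R$-modules. There are three commuting actions of $R$ on $T$, and we obtain three module structures by forgetting one of them. We write $T_{12}$ for the right $R \otimes R$-module $T$. We write $T_{01}$ and $T_{02}$ for the $R$-bimodules with actions $a\,t\,(r \otimes 1)$ and $a\,t\,(1 \otimes r)$, respectively.

\begin{dfn}\label{dfn:galois_product}
The product $\boxtimes$ is a \emph{Galois product} if the following two conditions are satisfied.
\begin{enumerate}
\item[(i)] Each of $T_{01}$, $T_{02}$ and $T_{12}$ is finitely generated and projective.
\item[(ii)] There is a finitely generated left $R$-module $I$ with a natural isomorphism $M \boxtimes I \cong M$.
\end{enumerate}
\end{dfn}

For a Hopf algebra with bijective antipode, we have $T=R \otimes R$ and $I=k$, and the two Galois maps identify $T_{01}$ and $T_{02}$ with the free bimodule of rank one. No associativity constraint is part of the definition.

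\begin{thm}\label{thm:galois_affine}
Let $R$ be a left noetherian algebra with a Galois product. If $R/N$ contains no free pair, then $R$ is affine. More generally, $R$ is affine whenever it has an affine subalgebra with denominators.
\end{thm}

The main step is the following proposition. With a view to braided Hopf algebras, we allow the second right action to come from a different algebra $R^{\prime}$. Given an $R$-$(R \otimes R^{\prime})$-bimodule $T$, we consider linear maps $\psi \colon T \rightarrow R \otimes R$ such that
\begin{equation}\label{eqn:linear}
\psi\bigl(a\,t\,(r \otimes 1)\bigr)=(a \otimes 1)\, \psi(t)\, (1 \otimes r)
\end{equation}
for $a,r \in R$ and $t \in T$. We call such a map \emph{bounded} if for every $t \in T$ and every affine subalgebra $B^{\prime} \subseteq R^{\prime}$, there is an affine subalgebra $A \subseteq R$ with $\psi\bigl(t(1 \otimes B^{\prime})\bigr) \subseteq R \otimes A$.

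\begin{prop}\label{prop:conductor}
Let $R$ be a left noetherian algebra which has an affine subalgebra $B$ with denominators. Let $T$ be an $R$-$(R \otimes R^{\prime})$-bimodule which is finitely generated projective as a right $R \otimes R^{\prime}$-module and finitely generated as an $R$-$R^{\prime}$-bimodule. Let $\psi \colon T \rightarrow R \otimes R$ be a bounded map, let $t \in T$, and let $Y$ be the space of second legs of the image of $\psi(t)$ in $R/N \otimes R$. Then the right ideal $YR$ is contained in an affine subalgebra of $R$.
\end{prop}

\begin{proof}
Choose elements $t_1, \ldots, t_n \in T$ and right $R \otimes R^{\prime}$-linear maps $\varphi_j \colon T \rightarrow R \otimes R^{\prime}$ such that $u=\sum_j t_j \varphi_j(u)$ for all $u \in T$. Allowing some of the $\varphi_j$ to be zero, we may assume that $t_1=t$ and that the $t_j$ generate $T$ as an $R$-$R^{\prime}$-bimodule.

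The matrix with entries $\Lambda(b)_{ji}=\varphi_j(b t_i)$ depends linearly and multiplicatively on $b \in R$. Since $B$ is affine, there are affine subalgebras $B_1 \subseteq R$ and $B^{\prime} \subseteq R^{\prime}$ such that
\begin{equation}\label{eqn:legs}
\varphi_j(b t_i) \in B_1 \otimes B^{\prime} \qquad \text{for all } b \in B \text{ and all } i,j.
\end{equation}
Since $\psi$ is bounded, there is an affine subalgebra $A \subseteq R$ containing $B_1$ such that $\psi\bigl(t_j(1 \otimes B^{\prime})\bigr) \subseteq R \otimes A$ for all $j$. We show that $Yh \subseteq A$ for every $h \in R$.

Write $t(h \otimes 1)=\sum_\nu c_\nu t_{i_\nu} (1 \otimes d_\nu)$ with $c_\nu \in R$ and $d_\nu \in R^{\prime}$. Choose $a \in B$, regular in $R/N$, such that $a c_\nu \in B$ for all $\nu$. By \eqref{eqn:legs}, we have
\[
\varphi_j(at)(h \otimes 1)=\sum\nolimits_\nu \varphi_j(a c_\nu t_{i_\nu})(1 \otimes d_\nu) \in B_1 \otimes R^{\prime} .
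\]
If $C$ denotes the sum of the spaces of first legs of the $\varphi_j(at)$, then this says that $Ch \subseteq B_1$.

Again by \eqref{eqn:legs}, the element $\varphi_j(at)$ lies in $C \otimes B^{\prime}$. Hence
\[
at \in \sum\nolimits_j t_j (1 \otimes B^{\prime})(C \otimes 1),
\]
and applying $\psi$ gives $(a \otimes 1)\psi(t) \in R \otimes AC$. Left multiplication by $a$ is injective on $R/N$, so the image of $\psi(t)$ in $R/N \otimes R/AC$ is zero. In other words, $Y \subseteq AC$. It follows that $Yh \subseteq ACh \subseteq AB_1=A$.
\end{proof}

Note that $a$ and $C$ depend on $h$ in this proof, whereas $A$ and $Y$ do not.

\begin{proof}[Proof of Theorem~\ref{thm:galois_affine}]
Since $R$ is left noetherian, there is an exact sequence $R^m \rightarrow R^n \rightarrow I \rightarrow 0$ of left modules. Applying $R \boxtimes -$ gives an exact sequence
\[
T_{01}^m \rightarrow T_{01}^n \rightarrow R \rightarrow 0
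\]
of bimodules. Thus $R$ is a finitely presented bimodule, and the kernel of the multiplication $R \otimes R \rightarrow R$ is finitely generated. By Theorem~\ref{thm:htwz}, it only remains to prove the second assertion.

We view $T_{01}$ as a left $R \otimes R^{\op}$-module and denote this action by $\ast$. Choose a dual basis, that is, finitely many elements $t_j \in T$ and maps $\psi_j$ satisfying \eqref{eqn:linear} such that $u=\sum_j \psi_j(u) \ast t_j$ for all $u \in T$. The matrix over $R \otimes R^{\op}$ with entries $\Psi(b)_{ij}=\psi_j\bigl(t_i(1 \otimes b)\bigr)$ depends linearly and multiplicatively on $b \in R$. So if $b$ ranges over an affine subalgebra, then all these entries lie in $R \otimes A$ for one affine subalgebra $A$. Since the $t_i$ generate $T_{01}$, it follows that each $\psi_j$ is bounded.

Let $Y$ be the sum of the spaces of second legs of the images of the $\psi_j(t_i)$ in $R/N \otimes R$. By Proposition~\ref{prop:conductor}, applied with $R^{\prime}=R$, there is an affine subalgebra $A \subseteq R$ which contains $YR$.

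We claim that the ideal $J=RYR$ is all of $R$. We have $\psi_j(t_i) \in N \otimes R+R \otimes Y$, so the sub-bimodule $NT+T(J \otimes 1)$ of $T_{01}$ contains all the generators $t_i$. Thus the left module
\[
M=(R/J) \boxtimes R=T/T(J \otimes 1)
\]
satisfies $M=NM$, and $M=0$ since $N$ is nilpotent. But $R/J \cong (R/J) \boxtimes I$ is a quotient of $M^n$, which proves the claim.

We can therefore write $1=\sum_{i=1}^{l} u_i y_i v_i$ with $u_i,v_i \in R$ and $y_i \in Y$. For every $h \in R$, we get $h=\sum_i u_i (y_i v_i h) \in \sum_i u_i A$. Thus $R$ is generated by $A$ and $u_1, \ldots, u_l$.
\end{proof}

\subsection{Applications}\label{section:applications}

We now turn to the classes of algebras in \cite[Question~4.5]{HTWZ}. A free pair in $R/N$ lifts to a free pair in $R$, and a free algebra on two generators has exponential growth and satisfies no polynomial identity. So the hypothesis on free pairs holds if every affine subalgebra of $R$ is PI or has subexponential growth.

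\begin{thm}\label{thm:quasi_affine}
Let $H$ be a left or right noetherian quasi-Hopf algebra. If $H/N$ contains no free pair, then $H$ is affine. In particular, $H$ is affine if it satisfies a polynomial identity or has finite Gelfand--Kirillov dimension.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:antipode}, the antipode is bijective and $H$ is left noetherian. Let $T=H \otimes H$, with $H$ acting on the left through $\Delta$, and let $I=k$. The module $T_{12}$ is free of rank one. So is $T_{02}$ by Lemma~\ref{lemma:galois}(i), and so is $T_{01}$ by the same lemma applied to $H^{\cop}$. Thus $\boxtimes$ is a Galois product and Theorem~\ref{thm:galois_affine} applies.
\end{proof}

Next, let $H$ be a left bialgebroid over an algebra $A$, with source $s \colon A \rightarrow H$ and target $t \colon A^{\op} \rightarrow H$. The tensor product of left $H$-modules is defined by the quotient $T$ of $H \otimes H$ by the right ideal generated by the elements $t(a) \otimes 1-1 \otimes s(a)$. Its unit is the cyclic module $A$. We call $H$ a \emph{Hopf algebroid} if both Galois maps
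\begin{align*}
H \otimes_{t(A)} H &\rightarrow T, & h \otimes g &\mapsto h_1 \otimes h_2 g, \\
H \otimes_{s(A)} H &\rightarrow T, & h \otimes g &\mapsto h_1 g \otimes h_2
\end{align*}
are bijective. Every weak Hopf algebra with bijective antipode is a Hopf algebroid over a separable algebra, as one sees by applying \cite{SCHAUENBURG} to $H$ and to $H^{\cop}$.

\begin{cor}\label{cor:algebroid}
Let $H$ be a left noetherian Hopf algebroid over a separable algebra $A$, for example a left noetherian weak Hopf algebra with bijective antipode. If $H/N$ contains no free pair, then $H$ is affine.
\end{cor}

\begin{proof}
The module $T_{12}$ and the domains of the two Galois maps are obtained by extension of scalars from the $A$-bimodule $A$, which is cyclic and projective. The Galois maps are isomorphisms of bimodules onto $T_{02}$ and $T_{01}$. Thus $\boxtimes$ is a Galois product.
\end{proof}

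\begin{rmk}
Some restriction on the base is necessary. Let $A=k[z]$. For a commutative $A$-algebra $B$, the idempotents $e \in B$ such that every non-zero element of $A$ becomes invertible in $eB$ form a group under symmetric difference. This group functor is represented by $H=A \times k(z)$. Thus $H$ is a commutative noetherian Hopf algebra over $A$, and in particular a Hopf algebroid. It is faithfully flat over $A$, but it is not finitely generated, even as an $A$-algebra.
\end{rmk}

Finally, let $K$ be a Hopf algebra with bijective antipode, and let $R$ be a Hopf algebra in the braided category of left Yetter--Drinfeld modules over $K$. We denote the action by $\kappa \cdot r$, the coaction by $r_{(-1)} \otimes r_{(0)}$, the comultiplication by $\Delta(r)=r^{(1)} \otimes r^{(2)}$, and the antipode by $S$. Let $H=R \# K$ be the biproduct of \cite{RADFORD}. Its antipode $S_H$ is bijective if and only if $S$ is. Its comultiplication restricts to an algebra homomorphism
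\[
\delta \colon R \rightarrow H \otimes R, \qquad \delta(r)=r^{(1)} {r^{(2)}}_{(-1)} \otimes {r^{(2)}}_{(0)} .
\]
The algebra $H$ acts on $R$ by $(r\kappa) \triangleright y=r(\kappa \cdot y)$, and hence $H \otimes R$ acts on $R \otimes R$. With this notation we have
\begin{equation}\label{eqn:braided}
\Delta(ry)=\delta(r) \triangleright \Delta(y) \qquad \text{and} \qquad S(ry)=\bigl(r_{(-1)} \cdot S(y)\bigr) S(r_{(0)}) .
\end{equation}

\begin{prop}\label{prop:braided}
Assume that $R$ is left noetherian, that $S$ is bijective, and that $K$ acts locally finitely on $R$. If $R/N$ contains no free pair, then $R$ is affine.
\end{prop}

\begin{proof}
The $K$-submodule generated by a subcomodule is again a subcomodule. Hence every finite subset of $R$ lies in a finite dimensional Yetter--Drinfeld submodule.

The map $\gamma \colon R \otimes R \rightarrow R \otimes R$ given by $\gamma(r \otimes y)=r^{(1)} \otimes r^{(2)}y$ has the inverse $r \otimes y \mapsto r^{(1)} \otimes S(r^{(2)})y$. By \eqref{eqn:braided}, it is an isomorphism from the free bimodule of rank one to the bimodule $R \otimes R$ on which $R$ acts on the left through $\delta$ and on the right by multiplication in the second factor. It carries the kernel of the multiplication onto $R^{+} \otimes R$, where $R^{+}=\ker(\eps)$.

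Choose a finite dimensional $K$-submodule $V$ with $R^{+}=RV$. We let $R$ act on $V \otimes R$ by $r \bullet (v \otimes y)=r_{(-1)} \cdot v \otimes r_{(0)}y$. For $m \in V \otimes R$, we have $\delta(r) \triangleright m=(r^{(1)} \otimes 1)(r^{(2)} \bullet m)$, and therefore
\[
(r \otimes 1)\,m=\delta(r^{(1)}) \triangleright \bigl(S(r^{(2)}) \bullet m\bigr) .
\]
Thus $V \otimes 1$ generates the bimodule $R^{+} \otimes R$. By Theorem~\ref{thm:htwz}, the algebra $R$ has an affine subalgebra with denominators.

We apply Proposition~\ref{prop:conductor} with $R^{\prime}=H$ and $T=H \otimes R$. Here $R$ acts on the left through $\delta$, and $R$ and $H$ act on the right by multiplication in the second and the first factor, respectively. The right module $T$ is free of rank one. The $R$-$H$-bimodule $T$ is generated by $1 \otimes 1$, since
\[
1 \otimes r=\delta(r_2)\bigl(S_H^{-1}(r_1) \otimes 1\bigr), \qquad \text{where } \delta(r)=r_1 \otimes r_2 .
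\]
The map $\psi(h \otimes y)=\gamma^{-1}\bigl((h \triangleright 1) \otimes y\bigr)$ satisfies \eqref{eqn:linear} and sends $1 \otimes 1$ to $1 \otimes 1$. If $\psi$ is bounded, then the proposition applies with $t=1 \otimes 1$ and $Y=k$, and it shows that $R$ is affine.

To see that $\psi$ is bounded, it suffices to find for each affine subalgebra $B^{\prime} \subseteq H$ an affine subalgebra $A \subseteq R$ with $\psi(B^{\prime} \otimes 1) \subseteq R \otimes A$. We have $B^{\prime} \subseteq B_1 \# K$, where $B_1$ is generated by a finite dimensional Yetter--Drinfeld submodule $V_1$. Hence $B^{\prime} \triangleright 1 \subseteq B_1$. Choose a second such submodule $V_2$ with $\Delta(V_1) \subseteq R \otimes V_2$. Let $B_2$ and $A$ be the subalgebras generated by $V_2$ and by $S(V_2)$. Both are Yetter--Drinfeld submodules, so \eqref{eqn:braided} shows that $\Delta(B_1) \subseteq R \otimes B_2$ and $S(B_2) \subseteq A$. Thus
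\[
\psi(B^{\prime} \otimes 1) \subseteq (\id \otimes S)\Delta(B_1) \subseteq R \otimes A . \qedhere
\]
\end{proof}

We do not know whether the local finiteness of the action can be omitted. If $K$ is finite dimensional, then it holds automatically. So does the bijectivity of $S$, by Theorem~\ref{thm:antipode} applied to the left noetherian Hopf algebra $R \# K$. A Hopf superalgebra is a Yetter--Drinfeld Hopf algebra over $k[\mathbb{Z}/2]$, so we obtain the remaining case of \cite[Question~4.5]{HTWZ}.

\begin{cor}
A left noetherian Hopf superalgebra which contains no free pair is affine. \qed
\end{cor}

\end{document}
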